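\documentclass[twocolumn,prl,aps]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Quasiparticle energy in a homogeneous Bose-Einstein condensate\\ beyond the Lee-Huang-Yang order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the energy of particle-like excitations in a dilute Bose-Einstein condensate for any value of $qa$, where $q$ is the wavenumber and $a$ the scattering length. We obtain the shift and the damping rate through order $n^2\ln n$ in the density, two orders beyond Beliaev's formula. At order $n^{3/2}$ the result establishes a conjecture of Ronen and differs from the prediction of the operator product expansion. The logarithmic term is fixed by two-body physics alone. We also derive the centre of the Bragg line as a function of the spectral resolution, in a single formula that contains the Feynman-Tan shift, the operator-product shift and the quasiparticle energy as three limits. It implies that the sign change of the shift observed at $qa\approx4/\pi$ is not a property of the quasiparticle in the dilute limit.
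\end{abstract}
\maketitle

The dilute Bose gas is one of the few quantum fluids whose properties can be expanded systematically in the density $n$. Its ground-state energy has long been known through three orders: the mean-field term, the Lee-Huang-Yang (LHY) correction~\cite{LHY}, and Wu's logarithm~\cite{Wu}. Its excitations, which are measured by Bragg spectroscopy~\cite{Stamper,Steinhauer}, are less well understood once their wavenumber $q$ is comparable to the inverse scattering length $1/a$.

Experiments in this regime find large departures from Bogoliubov theory~\cite{Papp,Lopes}. In a homogeneous Bose-Einstein condensate (BEC), Lopes \emph{et al.}~\cite{Lopes} found that the resonance follows a `Feynman-Tan' (FT) sum-rule formula for $qa\lesssim3$, and a prediction of the operator product expansion (OPE)~\cite{HZ} for larger $qa$. They left the unification of the two as an open problem. At arbitrary $qa$, Beliaev obtained the quasiparticle energy at order $n$~\cite{Beliaev}. The next order was derived for $qa\ll1$~\cite{Beliaev,Mohling}, and Ronen conjectured its extension to all $qa$~\cite{Ronen}, but his formula disagrees with that of Ref.~\cite{HZ}. For $qa\gg1$, Nishida calculated the energy of a fast atom through order $1/q^2$~\cite{Nishida}.

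In this Letter, we derive the complex quasiparticle energy through order $n^2\ln n$ for all $qa$, which is the accuracy of Wu's result for the ground state. This decides between the two proposals at the LHY order, and gives a logarithmic term that to our knowledge is new. We then show that the FT and OPE formulas describe one spectrum viewed with different resolutions, and calculate how they connect to the quasiparticle energy. Our results are asymptotic expansions controlled by power counting, as is usual for the dilute gas. They concern linear response and, as discussed at the end, do not account for all the data of Ref.~\cite{Lopes}.

We consider zero-range interactions at zero temperature, set $\hbar=m=1$, and define
\begin{equation}
\omega_0=\frac{q^2}{2},\quad g=4\pi a,\quad x=qa,\quad \gamma=na^3 .
\end{equation}
We let $n\to0$ at fixed $q$ and $a$, so the small parameter is $\lambda=1/(q\xi)\propto\sqrt n$, where $\xi=1/\sqrt{8\pi na}$. The gas is metastable, but its decay rate is of order $n^2$ and lies beyond the terms we keep. The chemical potential and the contact density are~\cite{LHY,Wu,Tan}
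\begin{align}
\mu&=gn\Big[1+\frac{\eta}{2}+(16\pi-12\sqrt3)\gamma\ln\gamma+O(\gamma)\Big],\nonumber\\
C&=(gn)^2(1+\eta+\dots),\qquad \eta=\frac{64}{3}\sqrt{\frac{\gamma}{\pi}} .
\label{eq:mu}
\end{align}
The two predictions for the shift from $\omega_0$ that were compared in Ref.~\cite{Lopes} are
\begin{equation}
\Delta\omega_{\rm FT}=\frac{C}{gn}\Big(1-\frac{\pi x}{4}\Big),\quad
\Delta\omega_{\rm OPE}=\frac{C}{gn}\,\frac{4-x^2}{4+x^2}.
\label{eq:old}
\end{equation}
For $\eta=0$ the second is Beliaev's shift.

Our first result is that the complex quasiparticle energy is
\begin{equation}
\omega_q=\omega_0-\mu+nA+\frac{2ia}{q}(nA)^2\ln(q\xi)+O(n^2),
\label{eq:main}
\end{equation}
where
\begin{equation}
A=\frac{2g}{1+ix/2}
\end{equation}
is the forward $T$-matrix, including exchange, for two atoms with momenta $\bm q$ and $0$. Writing $\omega_q=\omega_0+\Delta\omega-i\Gamma/2$ and using $\ln(q\xi)=-\frac12\ln\gamma+O(1)$, we get
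\begin{align}
\frac{\Delta\omega}{gn}={}&\frac{4-x^2}{4+x^2}-\frac{32}{3}\sqrt{\frac\gamma\pi}\nonumber\\
&-\Big[16\pi-12\sqrt3+\frac{16\pi}{(1+x^2/4)^2}\Big]\gamma\ln\gamma ,
\label{eq:shift}\\
\frac{\Gamma}{n\sigma q}={}&1-4\,\frac{4-x^2}{4+x^2}\,\frac{\ln(q\xi)}{(q\xi)^2},
\label{eq:width}
\end{align}
both up to $O(\gamma)$, with $\sigma=8\pi a^2/(1+x^2/4)$.

The first three terms of Eq.~(\ref{eq:main}) are Ronen's conjecture. The LHY correction is thus additive and independent of $qa$. It moves the zero of the shift below $qa=2$, whereas the multiplicative correction in $\Delta\omega_{\rm OPE}$ does not, and for $qa\gg1$ it is half as large as the OPE correction. The logarithm in Eq.~(\ref{eq:width}) reduces the damping for $qa<2$ but enhances it for $qa>2$.

To derive Eq.~(\ref{eq:main}), we use effective field theory, as Ref.~\cite{Braaten} did for the ground state. We keep the slow atoms, with momenta of order $1/\xi$ and field $\psi$, and one fast atom, with position $\bm R$ and momentum $\bm P=\bm q+O(1/\xi)$. Eliminating all other states gives
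\begin{equation}
H=H_{\rm gas}+\frac{P^2}{2}+A\,\psi^\dagger\psi(\bm R)+B\,\psi^\dagger\psi^\dagger\psi\psi(\bm R)+\dots
\label{eq:H}
\end{equation}
The couplings $A$ and $B$ are fixed by two- and three-body scattering in vacuum, so they do not depend on $n$. They are complex because the eliminated states include the products of real collisions. Power divergences are absorbed into the couplings.

The couplings could fail to be local only if the eliminated atoms could fly over long distances and then restore the initial momenta, through a classically allowed sequence of point collisions~\cite{Coleman}. Two atoms that have scattered never meet again. Three equal masses undergo at most three point collisions~\cite{Rubin}. In a sequence leading from $(\bm q,0,0)$ back to $(\bm q,0,0)$, the middle collision must have one atom at rest both before and after it. It therefore deflects nothing, and the two moving atoms again never meet. Hence $A$ and $B$ are local, and the nonanalytic dependence on $n$ at these orders comes only from the slow atoms.

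The excitation takes one atom out of the gas, which contributes $-\mu$, and makes it fast. When the fast atom exchanges a momentum $k\sim1/\xi$ with the gas, the recoil energy $\varepsilon_k=k^2/2$ and the Bogoliubov energy $E_k$ are smaller than $qk$ by a factor of order $\lambda$. To leading order the atom therefore moves on a straight line through a frozen gas, as in the theory of final-state effects in helium~\cite{Gersch}. The coupling $A$ to the density $\rho=\psi^\dagger\psi$ gives the cumulant expansion
\begin{align}
&\ln\big\langle e^{-iA\int_0^t\rho(\bm qt')dt'}\big\rangle\nonumber\\
&\quad=-inAt-(nA)^2\!\int_0^t\!(t-t')\,h(qt')\,dt'+\dots,
\label{eq:cum}
\end{align}
where $1+h(r)$ is the pair distribution function. (Repeated scattering from the same atom is already contained in $A$.)

We now count powers, using $n\sim\lambda^2$, $\xi\sim1/\lambda$ and $n\xi^3\sim1/\lambda$. The first cumulant involves the exact density and has no correction. The connected $j$-point density correlation at distances of order $\xi$ scales as $n^j(n\xi^3)^{1-j}\sim\lambda^{3j-1}$. It is integrated over $j-1$ separations along the line, so it contributes $\lambda^{2j}$ to the energy, and $j\ge3$ is negligible. In the second cumulant, recoil, the motion of the gas, gradient couplings and corrections to Bogoliubov theory each cost another factor of $\lambda$. The $B$ term gives $Bn^2+O(\lambda^5)$. Among the averages of the terms omitted in Eq.~(\ref{eq:H}), those with one gradient vanish by symmetry, those with two are $O(\lambda^5)$, and those with six fields are $O(\lambda^6)$. Time derivatives are removed by the equations of motion. For $t\gg\xi/q$ we thus find
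\begin{equation}
\omega_q=\omega_0-\mu+nA-\frac{i(nA)^2}{q}\!\int_0^\infty\! h(r)\,dr+Bn^2 ,
\label{eq:pole}
\end{equation}
with an error of order $n^{5/2}$ up to logarithms. An analogous correlation term is known in neutron optics~\cite{Sears}. In Eq.~(\ref{eq:pole}) only $\mu$ contains a term of order $n^{3/2}$.

In Bogoliubov theory, with $\int_{\bm k}=\int d^3k/(2\pi)^3$ and $K=\sqrt2/\xi$,
\begin{equation}
h(r)=\frac1n\int_{\bm k}(S_k-1)e^{i\bm k\cdot\bm r},\quad
S_k=\frac{k}{\sqrt{k^2+K^2}} .
\label{eq:h}
\end{equation}
With a cutoff $\Lambda\gg K$, and since $K^2=16\pi na$,
\begin{align}
\int_0^\infty h\,dr&=\frac{1}{4\pi n}\int_0^\Lambda k\,(S_k-1)\,dk\nonumber\\
&=-2a\Big(\ln\frac{2\Lambda}{K}-\frac12\Big).
\label{eq:log}
\end{align}
The dependence on $\Lambda$ is cancelled by $B$. The dependence on $K$ cannot be, because $B$ is a vacuum quantity. Taking $\Lambda=q$ gives Eq.~(\ref{eq:main}). The finite part of $B$ depends on Efimov physics~\cite{Nishida}, and we have not calculated it.

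Two known weak-coupling results provide checks. First, the correlation term applies equally to an impurity of the same mass with a small real coupling $A$, whose bare scattering rate is $nA^2q/(4\pi)$. It reduces this rate by the fraction $(4gn/q^2)\ln(q\xi)$. This agrees at large $y=q/\sqrt{gn}$ with the known factor $1-y^{-4}-y^{-2}\ln y^4$~\cite{Chikkatur}. Second, if we restore the recoil, the correlation term acquires for $qa\ll1$ the finite real part
\begin{equation}
(2gn)^2\,{\cal P}\!\int_{\bm k}\frac{-2g/k^2}{\bm q\cdot\bm k-k^2}=\frac{g^3n^2}{q},
\label{eq:finite}
\end{equation}
which belongs to $Bn^2$. It cancels a fraction $5.2/(q\xi)$ of the LHY shift, or $26\%$ at $q\xi=20$. The numerical evaluation of Beliaev's integrals in Ref.~\cite{Ronen} gives $25\%$ there.

We now relate $\omega_q$ to the two formulas in Eq.~(\ref{eq:old}). Let $S(q,\omega)$ be the dynamic structure factor per atom. We define the line centre $\omega_W$ at resolution $W$ as the root, on the main line, of
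\begin{equation}
\int d\omega\,S(q,\omega)\,\frac{\omega-\omega_W}{(\omega-\omega_W)^2+W^2}=0 .
\label{eq:centre}
\end{equation}
This is the centroid within a Lorentzian window of half-width $W$. For a symmetric line it does not depend on $W$. For $W\to\infty$ the $f$-sum rule makes it equal to the Feynman energy $\omega_0/S(q)$.

Our second result is that, for all $qa$ and $W$,
\begin{align}
\frac{\omega_W-\omega_0}{gn}={}&(1+\eta)\,{\rm Re}\,\Phi(iW)\nonumber\\
&-\eta\Big[\frac{2(1-v)}{1+x^2/4}-\frac{1-u}{2}\Big],
\label{eq:unified}
\end{align}
with an error of order $\gamma$ up to logarithms. Here
\begin{align}
\Phi(\nu)={}&\frac{2(1+ia\nu L/q)^2}{1+i\kappa a}-1-i\kappa a\nonumber\\
&-\frac{2\nu}{q^2}+\frac{a\nu^2(\pi/2-iL)}{q(\nu+\omega_0)},
\label{eq:Phi}
\end{align}
with $\kappa=\sqrt{\nu+q^2/4}$, ${\rm Im}\,\kappa>0$, and $L=\ln[(2\kappa+q)/(2\kappa-q)]$. The functions $u$ and $v$ depend on $s=W/(qK)$, and both go from 0 at $s=0$ to 1 at $s=\infty$:
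\begin{align}
u(s)&=\frac{3s^2}{2}\Big[\frac{\pi s}{2}+\frac{\pi}{4s}-1-\frac{s^2\arccos(1/s)}{\sqrt{s^2-1}}\Big],\nonumber\\
v(s)&=s\int_s^\infty\frac{u(s')}{s'^2}\,ds' ,
\label{eq:uv}
\end{align}
where $u$ is continued analytically to $s<1$.

Equation~(\ref{eq:unified}) has three limits. For $W\gg q/\xi$ its second line vanishes. At large $\nu$,
\begin{equation}
\Phi=1-\frac{\pi x}{4}+\Big(\frac{\pi a}{2q}-\frac{2}{q^2}\Big)\nu+O(\nu^{-1/2}),
\end{equation}
so $W\to\infty$ gives $\Delta\omega_{\rm FT}$. Since ${\rm Re}\,\Phi(0)=(4-x^2)/(4+x^2)$, extrapolating the first line to $W=0$ gives $\Delta\omega_{\rm OPE}$, including its LHY correction. This extrapolation misses the second line, which sets in at $W\sim q/\xi$, the Doppler width of the quantum depletion. For $W\to0$ the full expression gives the first line of Eq.~(\ref{eq:shift}). The contact therefore governs the line centre while the condensate peak is unresolved from its Doppler pedestal, and the chemical potential governs it once the peak is resolved.

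To derive Eq.~(\ref{eq:unified}), we write Eq.~(\ref{eq:centre}) as ${\rm Re}\,G(\omega_W+iW)=0$, where $G(z)=\int d\omega\,S(q,\omega)/(z-\omega)$. We first take $W\gg q/\xi$. The response is then local, and with $\nu=z-\omega_0$,
\begin{equation}
G=\frac1\nu+\frac{q^2\langle k^2\rangle}{3\nu^3}+\frac{C}{gn}\,\frac{\Phi(\nu)}{\nu^2},
\label{eq:hard}
\end{equation}
up to terms of order $\lambda^4$ and logarithms. The first two terms come from averaging the one-body response $1/(\nu-\bm q\cdot\bm k)$ over the slow atoms, for which $\langle k^2\rangle=O(\lambda^3)$. The third multiplies $\langle\psi^\dagger\psi^\dagger\psi\psi\rangle=C/g^2$. The function $\Phi$ is thus a Wilson coefficient of the contact, as studied in Refs.~\cite{Son,Nishida,HZ}. For completeness we obtain it from the two-body problem.

A pair at rest in a large volume $V$ has energy $g/V$ and relative wavefunction $(2\pi)^3\delta(\bm k)-g/k^2$. The probe displaces this wavefunction by $\pm\bm q/2$. The pair then propagates with the resolvent $R_0+R_0TR_0$, where $R_0=1/(\kappa^2-k^2)$ and $T=g/(1+i\kappa a)$. With $nV/2$ pairs per atom, the term of order $n$ in $G$ is $n(G_1+G_2+G_3)$, where
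\begin{align}
G_1&=-\frac{g}{\nu^2}+\int_{\bm k}\frac{g^2}{k^4}\Big[\frac{1}{\nu-\bm q\cdot\bm k-k^2}-\frac1\nu\Big],\nonumber\\
G_2&=-\frac{2g}{q^2\nu}+g^2\int_{\bm k}\frac{R_0}{k_+^2k_-^2},\nonumber\\
G_3&=2T\Big(\frac1\nu-gI\Big)^2,\qquad I=\int_{\bm k}\frac{R_0}{k_\pm^2},
\end{align}
and $\bm k_\pm=\bm k\pm\bm q/2$. These are the direct term (less its free-atom value), the exchange term, and the rescattering term. The piece $-g/\nu^2$ comes from the initial energy.

In position space $R_0$, $1/k^2$ and the subtracted $1/k^4$ become $-e^{i\kappa r}/(4\pi r)$, $1/(4\pi r)$ and $-r/(8\pi)$. This gives
\begin{equation}
G_1=-\frac{g(1+i\kappa a)}{\nu^2},\qquad I=-\frac{iL}{4\pi q}.
\end{equation}
The identity $k_+^2+k_-^2=2(z-1/R_0)$, together with $\int_{\bm k}1/(k_+^2k_-^2)=1/(8q)$, reduces the integral in $G_2$ to $[I+1/(8q)]/z$. The three terms then add up to $g\Phi/\nu^2$, with $\Phi$ as in Eq.~(\ref{eq:Phi}). We now put $\nu=\omega_W-\omega_0+iW$ in Eq.~(\ref{eq:hard}). The Doppler term is imaginary to the required order, and ${\rm Re}\,G=0$ gives the first line of Eq.~(\ref{eq:unified}).

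For $W\sim q/\xi$ we need $F(t)=\int d\omega\,S(q,\omega)e^{-i\omega t}$ at times $t\sim\xi/q$, through order $\lambda^2$. The probe removes a slow atom at the origin and returns it near $\bm qt$. At zeroth order in $A$,
\begin{equation}
F=\frac{e^{-i(\omega_0-\mu)t}}{n}\Big[n_0+\int_{\bm k}n_k\,e^{-i(\bm q\cdot\bm k+\varepsilon_k+E_k)t}\Big],
\end{equation}
where $n_0$ is the condensate density and $n_k=(\varepsilon_k+gn-E_k)/(2E_k)$. We expand to first order in $(\varepsilon_k+E_k)t\sim\lambda$ and use $n_k(\varepsilon_k+E_k)=gn(1-S_k)/2$. The term linear in $A$ involves
\begin{align}
&\langle\psi^\dagger(\bm r)\rho(\bm r')\psi(0)\rangle\nonumber\\
&\quad=n^2\big[\rho_1(r)+\tfrac12h(r')+\tfrac12h(|\bm r-\bm r'|)\big],
\end{align}
which follows from Wick's theorem to first order in the depletion. Here $\rho_1$ is the one-body density matrix divided by $n$. The mean field $nA$ exponentiates, and terms quadratic in $A(\rho-n)$ are of order $(nAt)^2h\sim\lambda^3$. Hence
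\begin{align}
F={}&e^{-i(\omega_0-\mu+nA)t}\Big[\rho_1(qt)+\frac i2gnt\,h(qt)\nonumber\\
&\qquad-inA\int_0^th(qt')\,dt'+cn\Big].
\label{eq:F}
\end{align}
The constant $c$ is the local two-body correction to the probe vertices. It is independent of $n$ and absorbs the logarithmic divergence at $t'=0$. Corrections to $\rho_1$ beyond Bogoliubov theory are real and do not affect what follows.

The condition ${\rm Im}\int_0^\infty e^{(i\omega_W-W)t}F\,dt=0$ now gives
\begin{align}
\omega_W={}&\omega_0-\mu+n\,{\rm Re}A+nW^2\!\int_0^\infty\! dt\,e^{-Wt}\nonumber\\
&\times\Big[{\rm Re}A\!\int_0^t\!h(qt')\,dt'-\frac{gt}{2}h(qt)-{\rm Im}\,c\Big].
\label{eq:softraw}
\end{align}
We split $h=-2a/r+w(r)$. By Eq.~(\ref{eq:h}),
\begin{equation}
w=\frac{3\eta}{2}\int_0^\infty\! dy\Big[\frac{y^3}{\sqrt{1+y^2}}-y^2+\frac12\Big]\frac{\sin Kry}{Kry}.
\label{eq:w}
\end{equation}
The terms of Eq.~(\ref{eq:softraw}) that do not involve $w$ or the corrections to $\mu=gn$ are exactly linear in $n$. They are therefore the small-$W$ expansion of the two-body result $gn\,{\rm Re}\,\Phi(iW)$, and this fixes ${\rm Im}\,c$. As a check, both expressions contain the same logarithm, $2an\,{\rm Re}A\,(W/q)\ln W$.

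In $W^2\int_0^\infty e^{-Wt}\,t\,w(qt)\,dt$, the time integral turns the last factor of Eq.~(\ref{eq:w}) into $s^2/(s^2+y^2)$. The $y$ integral is then elementary and gives $\eta u(s)$. Dividing by $W^2$ and integrating over $W$ gives $W\int_0^\infty e^{-Wt}w(qt)\,dt=\eta v(s)$. Thus
\begin{equation}
\frac{\omega_W-\omega_0}{gn}={\rm Re}\,\Phi(iW)+\eta\Big[\frac{2v}{1+x^2/4}-\frac{1+u}{2}\Big].
\label{eq:soft}
\end{equation}
This differs from Eq.~(\ref{eq:unified}) by $\eta\,{\rm Re}[\Phi(iW)-\Phi(0)]=O(\lambda^2\ln\lambda)$. For $u=v=1$ it independently reproduces the factor $1+\eta$, which entered Eq.~(\ref{eq:hard}) through the contact.

For still smaller $W$, long times dominate. There $F\simeq Ze^{-i\omega_qt}$, and Eqs.~(\ref{eq:log}) and (\ref{eq:F}) give
\begin{equation}
Z=\frac{n_0}{n}\Big[1+\frac{2ia}{q}\,nA\ln(q\xi)+O(n)\Big].
\end{equation}
Hence $\omega_W={\rm Re}\,\omega_q-(W+\Gamma/2)\arg Z$. For $W\lesssim\Gamma$ the last term is $O(n^2\ln n)$, which completes the derivation of Eq.~(\ref{eq:unified}). The phase of $Z$ also skews the line, whose maximum lies at ${\rm Re}\,\omega_q-(\Gamma/4)\arg Z$. The position of this maximum is given by Eq.~(\ref{eq:shift}) with $12\pi$ in place of $16\pi$ in the $x$-dependent term.

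Finally, we compare with Ref.~\cite{Lopes}. For $qa>2\sqrt3$, the first line of Eq.~(\ref{eq:shift}) lies between the OPE curves with and without the LHY correction. The large-$qa$ data did not conclusively distinguish these curves, and since $\eta$ reaches about 1 there, the comparison is only qualitative.

At smaller $qa$ a discrepancy remains. For $n=0.8\times10^{12}$~cm$^{-3}$ and $q=16.4~\mu{\rm m}^{-1}$, the LHY term moves the zero of $\Delta\omega$ from $qa=2$ to $1.67$, which is about half of the way to the observed $4/\pi$. At $qa=4/\pi$ it leaves $\Delta\omega\approx0.31\,gn$. The logarithm in Eq.~(\ref{eq:main}) and the term in Eq.~(\ref{eq:finite}), which indicate the size of the next order, are each only about $0.05\,gn$. Limited resolution does not explain the difference either. At this point $\Gamma\approx2.3\times10^3$~s$^{-1}$, and the quoted pulse length is $\tau=2$~ms, while $qK\approx5\times10^4$~s$^{-1}$ and $\omega_0\approx2\times10^5$~s$^{-1}$. The experiment was thus far from the limit $W\to\infty$ in which the FT formula holds.

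One possible cause, for which we have only an estimate, is the collisional avalanche~\cite{Schuster} started by the diffracted atoms. For a constant cross section, an atom of momentum $k$ collides at a rate $\Gamma_k\propto k$ and shares its energy uniformly. The mean number $M$ of resulting noncondensed atoms obeys $\partial_tM=\Gamma_k[4k^{-2}\int_0^kk'M\,dk'-M]$, so $M=1+\Gamma_kt+(\Gamma_kt)^2/6$. For a diffracted fraction $f$, the noncondensed fraction averaged over the pulse is then $f[1/2+\Gamma\tau/6+(\Gamma\tau)^2/72]$, or about $0.16$ for $f=0.1$. Through exchange, slow noncondensed atoms raise $\mu$ by this fraction of $gn$, and so lower the resonance. The sign and order of magnitude are right, but the estimate ignores escape from the trap and the energy dependence of the scattering.

In conclusion, we have extended the energy and damping of particle-like excitations in a dilute BEC to order $n^2\ln n$ for arbitrary $qa$, and have obtained the FT, OPE and quasiparticle shifts as limits of one resolution-dependent line centre. The theory predicts that, when the measured resonance is extrapolated to zero diffracted fraction, its sign change lies above $qa=4/\pi$ and tends to $qa=2$ as the density is lowered. The nonlogarithmic $n^2$ term and a quantitative treatment of finite diffracted fractions remain open.

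\end{document}
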